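\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\Escr{\mathcal E}
\def\Fscr{\mathcal F}
\def\Iscr{\mathcal I}
\def\Oscr{\mathcal O}
\def\Tscr{\mathcal T}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[corollary]{Example}
\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}
\newtheorem{remarks}[lemmas]{Remark}
\numberwithin{equation}{section}

\title[Pythagoras numbers of torsion free sheaves]{Pythagoras numbers of torsion free sheaves on the projective plane}
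\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of squares, matrix polynomials, Hilbert series, torsion free sheaves}
\subjclass{Primary 14P99, 11E25, 13D40}

\begin{document}

\begin{abstract}
We determine the Pythagoras numbers of real matrix polynomials in two variables, for all sizes and degrees. If an $r\times r$ matrix of degree at most $2d$ factors as $BB^T$, then $B$ may be chosen with $r(d+1)$ columns (unless $r=d=1$), and this number cannot be lowered. More generally, the Pythagoras number of a regular torsion free sheaf on $\PP^2$ is its rank plus its first Chern class, the sheaves $\Oscr(1)\oplus\Oscr^a$ being the only exceptions. The case $r=1$ was recently settled by Zhu, Cui, Wei, Zou and Nie \cite{Z}, and the case $d=1$ by Blekherman, Dunbar and Zhou \cite{BDZ}. Our proof uses neither result.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
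Our base field is $\RR$. Let $R=\RR[x,y,z]$ and let $\Escr$ be a torsion free coherent sheaf on $\PP^2=\operatorname{Proj}R$. A \emph{sum of squares} is a section
\[
F=f_1^2+\cdots+f_k^2\in H^0(\Sym^2\Escr),\qquad f_i\in H^0(\Escr).
\]
The least possible $k$ is the \emph{length} of $F$. The largest length that occurs is the \emph{Pythagoras number} $\py(\Escr)$.

\begin{example}\label{ex-matrix}
For $\Escr=\Oscr(d)$ this is the classical Pythagoras number of ternary forms of degree $2d$ \cite{CLR}. Hilbert \cite{H} proved $\py(\Oscr(2))=3$.

For $\Escr=\Oscr(d_1)\oplus\cdots\oplus\Oscr(d_r)$ a section of $\Sym^2\Escr$ is a symmetric matrix $F$ with $F_{ij}\in R_{d_i+d_j}$. It is a sum of $k$ squares precisely when $F=BB^T$ for an $r\times k$ matrix $B$ whose $i$th row has entries in $R_{d_i}$.
\end{example}

For matrices of \emph{binary} forms the corresponding problem is solved. By work of Leep \cite{L} and of Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV}, $r+1$ columns suffice, and this is sharp unless all $d_i$ vanish. Applied to ternary forms as in \cite[\S1]{S}, this theorem gives the upper bound $1+\sum_i(d_i+1)$.

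For $r=1$ Scheiderer \cite{S} proved the lower bound $d+1$. He conjectured that it is the true value for $d\ge2$, and proved this for $d=3$. Blekherman, Dunbar and Sinn \cite{BDS} treated $d=4,5,6$, and the full conjecture has now been established by Zhu, Cui, Wei, Zou and Nie \cite{Z}. In another direction Blekherman, Dunbar and Zhou \cite{BDZ} have shown that $\py(\Oscr(1)^r)=2r$ for $r\ge3$. A few more values follow from results on varieties of minimal and almost minimal degree \cite{BPSV,CPSV}. As far as we know the problem has remained open for matrices of higher degree. We solve it for all sizes and all degrees.

\begin{theoremA}
Let $d_1\ge\cdots\ge d_r\ge0$ and assume $(d_1,\dots,d_r)\ne(1,0,\dots,0)$. Then
\[
\py\bigl(\Oscr(d_1)\oplus\cdots\oplus\Oscr(d_r)\bigr)=\sum_{i=1}^r(d_i+1).
\]
In the excluded case the Pythagoras number is larger by one.
\end{theoremA}

\begin{remark}
Setting $z=1$ gives the statement in the abstract. Indeed, if a polynomial matrix $BB^T$ has degree at most $2d$, then its diagonal shows that $B$ has degree at most $d$.
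\end{remark}

The number in Theorem A is a first difference of a Hilbert function. For an arbitrary torsion free sheaf put
\[
\rho(\Escr)=h^0(\Escr)-h^0(\Escr(-1)).
\]
We call $\Escr$ \emph{regular} if $H^1(\Escr(-1))=H^2(\Escr(-2))=0$. Every coherent sheaf becomes regular after a large enough twist.

\begin{theoremB}
Let $\Escr$ be a non-zero torsion free sheaf on $\PP^2$.
\begin{enumerate}
\item If $h^0(\Escr(-1))\neq1$ then $\py(\Escr)\le\rho(\Escr)$.
\item If $\Escr$ is regular then
\[
\py(\Escr)=\rho(\Escr)=\rk\Escr+c_1(\Escr),
\]
unless $\Escr\cong\Oscr(1)\oplus\Oscr^a$ for some $a\ge0$. In that case $\py(\Escr)=\rho(\Escr)+1$.
\end{enumerate}
\end{theoremB}

In rank one, part (1) refines the bound $d+1$ for forms with many zeros. For a zero-dimensional subscheme $Z\subset\PP^2$ with Hilbert function $h_Z$, let $s_Z(d)=h_Z(d)-h_Z(d-1)$ be its Castelnuovo function.

\begin{corollary}\label{cor-cast}
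Assume $\dim (I_Z)_{d-1}\ne1$. Then every sum of squares of forms in $(I_Z)_d$ is a sum of $d+1-s_Z(d)$ such squares. In particular, if $Z$ is a set of real points, this bound holds for every sum of squares of degree $2d$ vanishing on $Z$.
\end{corollary}

Our class of modules is the one used in the work of De Naeghel and Van den Bergh \cite{DV} on Hilbert series of ideal classes. They obtain their rank one theorem from a statement about all torsion free graded modules $M$ of projective dimension one. That statement is governed by the non-negative coefficients $p_l$ of $(1-t)^2h_M(t)$, and it is proved by cutting resolutions down to subcomplexes, by a codimension count along a curve, and by bidiagonal presentation matrices. For $M=\bigoplus_lH^0(\Escr(l))$ we have $\rho(\Escr)=\sum_{l\le0}p_l$. We show that a failure of the upper bound would be witnessed by a submodule for which this sum is smaller. Such a submodule is rarely free, so even Theorem A requires an induction over the larger class. A similar codimension count appears in Lemma \ref{lem-dim}, and bidiagonal matrices occur in the extremal examples for split bundles (Remark \ref{rem-bidiag}).

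Only the degrees $-1$ and $0$ of $M$ matter for the induction, and we isolate them as follows. Let $U\times W\to V:(u,w)\mapsto uw$ be a bilinear map of real vector spaces with $\dim U=3$. Let $S$ be the quotient of $\Sym^2V$ by the relations
\begin{equation}\label{eq-rel}
(uw)(u'w')=(uw')(u'w).
\end{equation}
We call $(U,W,V)$ a \emph{net} if
\begin{enumerate}
\item[(N1)] $uw\neq0$ for all non-zero $u\in U_\CC$ and $w\in W_\CC$;
\item[(N2)] an equality $\sum_i f_i^2=0$ in $S$ with $f_i\in V$ forces all $f_i$ to be zero.
\end{enumerate}

\begin{theoremC}
Let $(U,W,V)$ be a net with $\dim W\ne1$. Then every sum of squares in $S$ is a sum of $\dim V-\dim W$ squares.
\end{theoremC}

This statement does not refer to the plane, so it has applications elsewhere.

\begin{corollary}\label{cor-var}
Let $Y$ be a geometrically integral projective variety with Zariski dense real points. Let $L,D$ be line bundles on $Y$ with $h^0(D)\ge3$ and $h^0(L\otimes D^{-1})\ge2$. Then every sum of squares of sections of $L$ is a sum of $h^0(L)-h^0(L\otimes D^{-1})$ such squares.
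\end{corollary}

\begin{example}
For forms of degree $2d\ge4$ in $m\ge3$ variables we obtain the bound $\binom{m+d-2}{m-2}$. For quaternary forms of degrees $6,8,10$ it equals $10,15,21$, whereas the bounds tabulated in \cite{S} are $11,16,22$. We do not claim sharpness for $m\ge4$.
\end{example}

Here is an outline of the proof of Theorem C. Put $\rho=\dim V-\dim W$. As in \cite{H,S,BDS} we study a general boundary point of the set of sums of $\rho$ squares, inside the interior of the cone of all sums of squares. Its tangent hyperplane is a quadratic form $Q$ on $V$ which is not positive semidefinite. Proposition \ref{prop-sub} puts the kernel of $Q$ in a subnet with smaller $\rho$. Induction then gives a contradiction, unless the subnet has $\dim W=1$. In that case a trace computation (Proposition \ref{prop-trace}) shows that $Q$ is positive semidefinite after all.

\section{Notations and conventions}
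Vector spaces are real and finite dimensional unless we say otherwise, and $(-)_\CC$ denotes complexification. For a net we write
\[
N=\dim V,\qquad n=\dim W,\qquad \rho=N-n.
\]
If $U'\subset U$ and $W'\subset W$ are subspaces then $U'W'$ is the span of the products $uw$ with $u\in U'$, $w\in W'$.

We identify a functional $\ell\in S^*$ with the quadratic form $Q(f)=\ell(f^2)$ on $V$, and write $Q(f,g)=\ell(fg)$. Thus $S^*\subset\Sym^2V^*$ consists of the forms satisfying
\begin{equation}\label{eq-sym}
Q(uw,u'w')=Q(uw',u'w).
\end{equation}
Standard facts on dimension and stratification of semialgebraic sets are used as in \cite{BCR}.

\section{Preliminaries}
\subsection{Nets}
Fix a net. A \emph{subnet} is a pair of subspaces $W'\subset W$, $V'\subset V$ with $UW'\subset V'$. Its space $S'$ maps to $S$, compatibly with squaring. Hence a subnet is a net, and an identity between sums of squares in $S'$ remains true in $S$.

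Let $\Sigma_k\subset S$ be the set of sums of $k$ squares. The sum $\sum f_i^2$ is unchanged when the tuple $(f_i)$ is multiplied by an orthogonal matrix. So its length is at most the dimension of the span of the $f_i$, and $\Sigma=\Sigma_N$ is the convex cone of all sums of squares. Since squares span $S$, the interior $\Omega$ of $\Sigma$ is non-empty and dense in $\Sigma$. A non-zero positive semidefinite element of $S^*$ is strictly positive on $\Omega$.

By (N2) and homogeneity the map $V^k\to S:(f_i)\mapsto\sum f_i^2$ is proper. Therefore each $\Sigma_k$ is a closed semialgebraic set.

We will need Hopf's inequality: for non-zero subspaces $U'\subset U_\CC$, $W'\subset W_\CC$,
\begin{equation}\label{eq-hopf}
\dim U'W'\ge\dim U'+\dim W'-1.
\end{equation}
It holds because by (N1) the projectivized kernel of $U'\otimes W'\to U'W'$ misses the Segre variety.

\subsection{Base points}
Let $X\subset V_\CC^*$ be the cone of functionals $\psi$ for which the bilinear form $\psi(uw)$ has rank at most one. Equivalently, $\psi^2\in S_\CC^*$. A \emph{base point} of a subspace $L\subset V$ is a non-zero $\psi\in X$ vanishing on $L$.

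\begin{lemmas}\label{lem-dim}
If $n\ge2$ then $\dim X\le\rho$. Consequently a general subspace of $V$ of dimension $\rho$ has no base point.
\end{lemmas}
\begin{proof}
Fix a line $C$ in the projective plane of $U_\CC$. If $\psi\in X$, then the left kernel of $\psi(uw)$ has dimension at least two, so it contains some $u\in C$. Thus $X$ is the union of the sets $X\cap(uW_\CC)^\perp$ for $u\in C$. The vector space $(uW_\CC)^\perp$ has dimension $\rho$, so it suffices to show that it is never contained in $X$.

In a linear space of bilinear forms of rank at most one, either the left kernels have a hyperplane in common or the right kernels do. So an inclusion $(uW_\CC)^\perp\subset X$ would give $U'W_\CC\subset uW_\CC$ with $\dim U'=2$, or $U_\CC W'\subset uW_\CC$ with $\dim W'=n-1\ge1$. In both cases \eqref{eq-hopf} yields $n+1\le n$.

The last assertion follows since real points are Zariski dense in the Grassmannian.
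\end{proof}

The next lemma is a form of the commuting operator argument for flat moment matrices, compare \cite{CF}.

\begin{lemmas}\label{lem-flat}
Let $0\ne Q\in S^*$ have kernel $I$. If $I+uW=V$ for some $u\in U$, then $I$ has a base point.
\end{lemmas}
\begin{proof}
The form $Q$ is non-degenerate on $A=V/I\ne0$. Let $v\in U$. If $uw\in I$, then $Q(vw,uw')=Q(vw',uw)=0$ for all $w'$, and so $vw\in I$. Hence $T_v(uw)=vw$ defines an operator on $A$. By \eqref{eq-sym} it is self-adjoint for $Q$, and
\[
Q(T_vT_{v'}(uw),uw')=Q(v'w,vw')=Q(vw,v'w')=Q(T_{v'}T_v(uw),uw').
\]
So the $T_v$ commute, and their transposes have a common eigenvector $\psi\in A_\CC^*$. Then $\psi(vw)=\lambda(v)\psi(uw)$ for a linear form $\lambda$, which means that $\psi\in X$.
\end{proof}

\begin{lemmas}\label{lem-codim}
Let $\Delta$ be the set of $F\in\Omega$ having a representation $F=\sum f_i^2$ in which the span of the $f_i$ has a base point. Then $\Delta$ lies in a semialgebraic subset of $S$ of codimension at least two.
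\end{lemmas}
\begin{proof}
Partition the projectivization of $X$ into finitely many smooth irreducible locally closed subvarieties. Let $F\in\Delta$ and let $\psi$ be a corresponding base point, lying on a piece $X'$ of complex dimension $e$. Let $T\subset V^*_\CC$ be the tangent space at $\psi$ to the cone over $X'$, so that $\dim T=e+1$. Differentiating the condition $\psi^2\in S^*_\CC$ gives $\psi T\subset S_\CC^*$. All elements of $\psi T$ vanish on $F$, and so do their complex conjugates.

The form $\psi\bar\psi$ does not belong to $S_\CC^*$. Otherwise it would be a non-zero positive semidefinite element of $S^*$ vanishing at $F\in\Omega$. In particular $\psi$ and $\bar\psi$ are not proportional. Unique factorization gives $\psi T\cap\bar\psi\bar T\subset\CC\psi\bar\psi$, and therefore this intersection is zero.

Thus $F$ lies in a real linear subspace of $S$ of codimension $2e+2$, which depends semialgebraically on $[\psi]\in X'$. Since $X'$ has real dimension $2e$, the lemma follows.
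\end{proof}

\subsection{Torsion free sheaves}\label{sec-sheaves}
Let $\Escr$ be a torsion free sheaf on $\PP^2$. Then
\begin{equation}\label{eq-net}
(U,W,V)=\bigl(R_1,\ H^0(\Escr(-1)),\ H^0(\Escr)\bigr)
\end{equation}
is a net, and $\Sym^2V\to H^0(\Sym^2\Escr)$ factors through $S$. Indeed (N1) holds since $\Escr_\CC$ is torsion free. If $\sum f_i^2=0$, then the $f_i$ vanish at all real points where $\Escr$ is locally free. These points are Zariski dense, which proves (N2).

The module $M=\bigoplus_lH^0(\Escr(l))$ is finitely generated, torsion free and of projective dimension at most one (see for instance \cite[Prop.\ 3.4.1]{DV}). Its minimal resolution gives an exact sequence
\begin{equation}\label{eq-res}
0\to\Fscr_1\to\Fscr_0\to\Escr\to0
\end{equation}
in which $\Fscr_0,\Fscr_1$ are sums of line bundles.

Assume that $\Escr$ is regular. Then $M$ has generators in degrees $\le0$ and relations in degrees $\le1$, and $\Escr$, $\Escr(-1)$ have no higher cohomology \cite[Ch.\ 4]{E}. Restricting to a general line we find
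\begin{equation}\label{eq-rho}
\rho(\Escr)=\chi(\Escr)-\chi(\Escr(-1))=\rk\Escr+c_1(\Escr).
\end{equation}

\begin{lemmas}\label{lem-sym}
Let $\Escr$ be regular and torsion free with $n=h^0(\Escr(-1))\le1$. Then $\Fscr_0=\Oscr(1)^n\oplus\Oscr^a$ and $\Fscr_1=\Oscr(-1)^b$ for some $a,b\ge0$. The kernel of
\[
\Sym^2H^0(\Escr)\to H^0(\Sym^2\Escr)
\]
has dimension $nb$.
\end{lemmas}
\begin{proof}
Since $M$ is torsion free and $\dim M_{-1}\le1$, there are no generators in degrees $<-1$ and no relations in degrees $\le0$. This gives the shape of \eqref{eq-res}.

Locally $\Escr$ has projective dimension at most one and embeds in a free module. Hence $\Tor_i(\Escr,\Escr)=0$ for $i>0$, and the tensor square of the complex $\Fscr_1\to\Fscr_0$ resolves $\Escr\otimes\Escr$. Taking invariants under the signed flip we get an exact sequence
\[
0\to\textstyle\bigwedge^2\Fscr_1\to\Fscr_1\otimes\Fscr_0\to\Sym^2\Fscr_0\to\Sym^2\Escr\to0.
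\]
The first term is a sum of copies of $\Oscr(-2)$ and has no cohomology. So the kernel of $H^0(\Sym^2\Fscr_0)\to H^0(\Sym^2\Escr)$ is $H^0(\Fscr_1\otimes\Fscr_0)$, of dimension $nb$. Finally $H^0(\Fscr_0)=H^0(\Escr)$, and $H^0(\Sym^2\Fscr_0)=\Sym^2H^0(\Fscr_0)$ because $n\le1$.
\end{proof}

\section{Proof of Theorem C}
\subsection{The boundary of the set of short sums}
The method of this subsection goes back to Hilbert \cite{H} and Scheiderer \cite{S}. For ternary forms the conditions below appear in \cite{BDS}.

\begin{propositions}\label{prop-bd}
Assume $n\ge2$ and $\Sigma_\rho\ne\Sigma$. Then there are $F\in\Sigma$ of length exactly $\rho$ and a form $Q\in S^*$ which is not positive semidefinite, such that the following hold for every representation $F=\sum_{i=1}^\rho f_i^2$.
\begin{enumerate}
\item The $f_i$ lie in the kernel $I$ of $Q$, and $I$ has no base point.
\item If $b_1,\dots,b_\rho\in V$ satisfy $\sum f_ib_i=0$ in $S$, then $\sum Q(b_i)\ge0$.
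\end{enumerate}
\end{propositions}
\begin{proof}
We first show that $\Sigma_\rho$ has non-empty interior. Fix $0\ne u\in U$. A general subspace $L\subset V$ of dimension $\rho$ satisfies $L+uW=V$, and by Lemma \ref{lem-dim} it has no base point. By Lemma \ref{lem-flat} no non-zero element of $S^*$ contains $L$ in its kernel. So the map $(f_i)\mapsto\sum f_i^2$ is a submersion at a basis of $L$.

Let $H=\Omega\cap\partial\Sigma_\rho$. Since $\Sigma_\rho$ is closed and differs from $\Sigma$, it does not contain $\Omega$. Hence the nowhere dense semialgebraic set $H$ disconnects $\Omega$, and so it has codimension one. By Lemma \ref{lem-codim} we may choose $F\in H\setminus\Delta$ near which $H$ is a smooth hypersurface.

On a small neighbourhood of $F$ write $H=\{\varphi=0\}$, where $\varphi$ is smooth with non-vanishing differential and the sets $\{\varphi>0\}$, $\{\varphi<0\}$ are connected. Each of these two sets is contained in $\Sigma_\rho$ or disjoint from it. At least one is disjoint from it, since $F$ is not an interior point of $\Sigma_\rho$. After a change of sign we have $\varphi\ge0$ on $\Sigma_\rho$ near $F$. Let $\ell=d\varphi_F\ne0$, with quadratic form $Q$.

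Let $F=\sum_{i=1}^\rho f_i^2$. For all $b_i\in V$ the function
\[
t\mapsto\varphi\Bigl(\sum(f_i+tb_i)^2\Bigr)=\varphi\Bigl(F+2t\sum f_ib_i+t^2\sum b_i^2\Bigr)
\]
has a local minimum at $t=0$. Its first derivative shows that $f_i\in I$, and (1) follows since $F\notin\Delta$. Its second derivative gives (2).

We have $\ell(F)=0$ and $F\in\Omega$, so $Q$ is not positive semidefinite. If $F$ had length less than $\rho$ we could take $f_\rho=0$. Then (2), applied to $(0,\dots,0,b)$, would give $Q(b)\ge0$ for all $b\in V$, a contradiction.
\end{proof}

\subsection{Passing to a smaller net}
In this subsection and the next we assume $V=UW$, and we fix $0\ne Q\in S^*$ with kernel $I$. Put
\[
W_0=\{w\in W\mid Uw\subset I\}.
\]
Each subspace $W'\subset W$ determines a subnet $(W',I+UW')$, whose invariant $\rho$ is
\[
\delta(W')=\dim(I+UW')-\dim W'.
\]

\begin{propositions}\label{prop-sub}
If $I$ has no base point, then there is a subspace $W'$ with $W_0\subset W'\subset W$ such that $\delta(W')<\rho$ and $I+UW'\ne V$.
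\end{propositions}
\begin{proof}
It is enough to find any $W'$ with $\delta(W')<\rho$. Indeed, adding $W_0$ to $W'$ does not increase $\delta$, and $I+UW'=V$ would imply $\delta(W')\ge\rho$.

Assume on the contrary that $\delta\ge\rho$ everywhere. Call $W'$ \emph{tight} if $\delta(W')=\rho$. The space $W$ is tight. For any two subspaces we have
\[
\delta(W'+W'')+\delta(W'\cap W'')\le\delta(W')+\delta(W''),
\]
so sums and intersections of tight subspaces are tight.

For $u\in U$ put $K_u=\{w\in W\mid uw\in I\}$. By \eqref{eq-sym} the space $I+UK_u$ is $Q$-orthogonal to $uW$. The image of $uW$ in $V/I$ has dimension $n-\dim K_u$, and therefore
\[
\dim(I+UK_u)\le N-(n-\dim K_u).
\]
This says that $\delta(K_u)\le\rho$. So every $K_u$ is tight, and so is their intersection $W_0$.

Choose a chain of tight subspaces $W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_m=W$ which cannot be refined, and put $V_i=I+UW_i$. Since $\dim V_i=\rho+\dim W_i$, we have $V_{i-1}\ne V_i$. Hence $\{u\in U\mid uW_i\subset V_{i-1}\}$ is a proper subspace of $U$ for $1\le i\le m$. Choose $u$ outside all these subspaces.

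We claim that $K_u=W_0$. If not, let $i\ge1$ be minimal with $K_u\subset W_i$. Then $K_u+W_{i-1}$ is tight, lies in $W_i$ and strictly contains $W_{i-1}$. So it equals $W_i$. This gives $uW_i\subset I+uW_{i-1}\subset V_{i-1}$, contrary to the choice of $u$.

It follows that
\[
\dim(I+uW)=\dim I+n-\dim W_0=\delta(W_0)+n=N.
\]
By Lemma \ref{lem-flat} the space $I$ has a base point, which is a contradiction.
\end{proof}

\begin{remarks}
The chain used above is a Jordan--H\"older filtration of the Kronecker module $U\otimes W/W_0\to V/I$, for semistability in the sense of King \cite{K}.
\end{remarks}

\subsection{A positivity criterion}
The following result deals with the subnets excluded from Theorem C. The corresponding difficulty for ternary octics was treated in \cite{BDS}, also by means of second order conditions.

\begin{propositions}\label{prop-trace}
Assume $\dim V/I=\dim W/W_0+1$. Let $x_1,x_2,x_3$ be a basis of $U$, and assume that
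\begin{equation}\label{eq-D}
D(w_1,w_2,w_3)=\sum_{i<j}Q(x_iw_j-x_jw_i)
\end{equation}
is non-negative for all $w_1,w_2,w_3\in W$. Then $Q$ is positive semidefinite.
\end{propositions}
\begin{proof}
Put $\bar W=W/W_0$, $A=V/I$ and $e=\dim\bar W$. Then $Q$ is a non-degenerate form on the $(e+1)$-dimensional space $A$, and $D$ is a form on $\bar W^3$. Define a form $P$ on $\bar W$ and a surjection $\mu:\bar W^3\to A$ by
\[
P(a)=\sum_iQ(x_ia),\qquad \mu(w_1,w_2,w_3)=\sum_ix_iw_i.
\]
Expanding \eqref{eq-D} and using $Q(x_iw_j,x_jw_i)=Q(x_iw_i,x_jw_j)$ we obtain
\begin{equation}\label{eq-DP}
D(w)=P(w_1)+P(w_2)+P(w_3)-Q(\mu(w)).
\end{equation}

We first prove that $P$ is positive definite. By \eqref{eq-DP},
\[
D(a,0,0)+D(0,a,0)+D(0,0,a)=2P(a),
\]
so $P\ge0$. Suppose that $P(a)=0$. Since $P$ and $D$ are semidefinite, $a$ lies in the kernel of $P$ and the three vectors on the left lie in the kernel of $D$. Polarizing \eqref{eq-DP} gives $Q(x_ia,\mu(w))=0$ for all $i$ and $w$. Hence $x_ia=0$ in $A$ for all $i$, which means that $a=0$ in $\bar W$.

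Now diagonalize $Q\circ\mu$ with respect to the inner product $P\oplus P\oplus P$. It has rank $e+1$. Let $\lambda_0,\dots,\lambda_e$ be its non-zero eigenvalues. By \eqref{eq-DP} and the hypothesis, $\lambda_j\le1$ for all $j$. Computing the trace with a $P$-orthonormal basis $a_1,\dots,a_e$ of $\bar W$ we find
\[
\lambda_0+\cdots+\lambda_e=\sum_{l=1}^e\sum_{i=1}^3Q(x_ia_l)=\sum_{l=1}^eP(a_l)=e.
\]
So each $\lambda_j$ equals $e$ minus a sum of $e$ numbers which are at most one. Thus $\lambda_j\ge0$. Since $\mu$ is surjective, $Q\ge0$.
\end{proof}

\begin{remarks}
In the form \eqref{eq-DP}, the condition $D\ge0$ has the shape of the reduction criterion of quantum information theory \cite{HH}. There the positivity of $Q\circ\mu$ is assumed, while here it is the conclusion.
\end{remarks}

\subsection{The induction}
\begin{proof}[Proof of Theorem C]
We use induction on $N$. For $n=0$ the assertion is $\Sigma=\Sigma_N$, so we assume $n\ge2$.

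Suppose that $UW$ has codimension $t>0$ in $V$. Given $\sum f_i^2$, an orthogonal transformation of the tuple $(f_i)$ puts all but at most $t$ of its entries in $UW$. By induction, applied to the subnet $(W,UW)$, the squares of these entries add up to a sum of $\rho-t$ squares. So we may assume $V=UW$.

Suppose that $\Sigma_\rho\ne\Sigma$. Take $F=\sum_{i=1}^\rho f_i^2$, $Q$ and $I$ as in Proposition \ref{prop-bd}. Take $W'$ as in Proposition \ref{prop-sub} and put $V'=I+UW'$. The $f_i$ lie in $V'$, and $\dim V'<N$. If $\dim W'\ne1$, then by induction $F$ is a sum of $\delta(W')<\rho$ squares. This is impossible, so $W'=\RR c$ for some $c\neq0$.

Now $\dim V'=\delta(W')+1\le\rho$. The $f_i$ are linearly independent since $F$ has length $\rho$, and they lie in $I\subset V'$. So $I=V'$, and the $f_i$ are a basis of this space. In particular $Uc\subset I$, so that $W'=W_0$. We obtain
\[
\dim V/I=N-\rho=n=\dim W/W_0+1.
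\]

By (N1) the subspace $Uc\subset I$ has dimension three. After an orthogonal transformation of $(f_i)$ we may assume that it is spanned by $f_1,f_2,f_3$. Thus $f_i=x_ic$ for $i\le3$, where $x_1,x_2,x_3$ is a basis of $U$. For $w_1,w_2,w_3\in W$ put
\[
(b_1,\dots,b_\rho)=(x_2w_3-x_3w_2,\ x_3w_1-x_1w_3,\ x_1w_2-x_2w_1,\ 0,\dots,0).
\]
The relations \eqref{eq-rel} give $\sum f_ib_i=0$ in $S$. By Proposition \ref{prop-bd}(2) the form \eqref{eq-D} is non-negative. So $Q$ is positive semidefinite by Proposition \ref{prop-trace}. This contradicts Proposition \ref{prop-bd}.
\end{proof}

\section{Proof of the other results}
\subsection{Sums of squares of maximal length}
We impose real zeros until the representation becomes unique. For forms this idea is due to Scheiderer \cite{S}, and it underlies the quadratic persistence of \cite{BSSV}. Here uniqueness is read off from the resolution \eqref{eq-res}.

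\begin{propositions}\label{prop-low}
If $\Escr$ is regular and torsion free then $\py(\Escr)\ge\rho(\Escr)$.
\end{propositions}
\begin{proof}
Put $n=h^0(\Escr(-1))$ and $\rho=\rho(\Escr)$. A non-zero section of $\Escr(-1)$ is non-zero at infinitely many real points. So we can choose, one after the other, distinct real points $p_1,\dots,p_n$ where $\Escr$ is locally free, together with surjections $\lambda_j:\Escr\to\Oscr_{p_j}$, such that the induced map $H^0(\Escr(-1))\to\RR^n$ is bijective. Define $\Escr'$ by
\[
0\to\Escr'\to\Escr\to\textstyle\bigoplus_j\Oscr_{p_j}\to0.
\]
Then $H^0(\Escr'(-1))=H^1(\Escr'(-1))=H^2(\Escr'(-2))=0$. Thus $\Escr'$ is regular, and $h^0(\Escr')=\rho$ by \eqref{eq-rho}.

At $p_j$ the inclusion $\Escr'\subset\Escr$ has the form $\mathfrak m\oplus\Oscr^{r-1}\subset\Oscr^r$, where $\mathfrak m$ is the maximal ideal. Since $\mathfrak m$ is generated by a regular sequence, $\Sym^2\mathfrak m=\mathfrak m^2$. Hence $\Sym^2\Escr'\to\Sym^2\Escr$ is injective. Together with Lemma \ref{lem-sym} for $\Escr'$, this shows that
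\begin{equation}\label{eq-inj}
\Sym^2H^0(\Escr')\to H^0(\Sym^2\Escr)
\end{equation}
is injective.

Let $f_1,\dots,f_\rho$ be a basis of $H^0(\Escr')$. Suppose that $\sum f_i^2=\sum_{l=1}^kg_l^2$ with $g_l\in H^0(\Escr)$. Applying $\Sym^2\lambda_j$ gives $\sum_l\lambda_j(g_l)^2=0$ for every $j$, so all $g_l$ lie in $H^0(\Escr')$. By the injectivity of \eqref{eq-inj} the two sums agree in $\Sym^2H^0(\Escr')$. The first is a tensor of rank $\rho$, and hence $k\ge\rho$.
\end{proof}

\begin{remarks}\label{rem-bidiag}
For split bundles the construction can be made explicit. The set $Z=\{(a:b:1)\mid a,b\in\mathbb Z_{\ge0},\ a+b<d\}$ has $\binom{d+1}2$ points, and by Newton interpolation it lies on no curve of degree $d-1$. A basis of $(I_Z)_d$ is given by
\[
g_j=\prod_{0\le a<j}(x-az)\prod_{0\le b<d-j}(y-bz),\qquad 0\le j\le d.
\]
Up to sign these are the maximal minors of a bidiagonal matrix of linear forms, as in \cite{DV}. For each $d_i$ take such a set $Z_i$, translated so that the $Z_i$ are disjoint, and let $F_i$ be the corresponding translate of $\sum_jg_j^2$. The proof above applies with $\Escr'=\bigoplus_i\Iscr_{Z_i}(d_i)$. So the matrix $\operatorname{diag}(F_1,\dots,F_r)$ has length exactly $\sum_i(d_i+1)$.
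\end{remarks}

\subsection{Theorems A and B and the corollaries}
\begin{proof}[Proof of Theorem B]
Part (1) is Theorem C for the net \eqref{eq-net}. Let $\Escr$ be regular. If $h^0(\Escr(-1))\ne1$, then (2) follows from (1), Proposition \ref{prop-low} and \eqref{eq-rho}.

Assume $h^0(\Escr(-1))=1$, so that $h^0(\Escr)=\rho(\Escr)+1$. Let $a,b$ be as in Lemma \ref{lem-sym}. If $b=0$, then $\Escr=\Oscr(1)\oplus\Oscr^a$ and $\Sym^2H^0(\Escr)$ injects into $H^0(\Sym^2\Escr)$. Hence $\py(\Escr)=\rho(\Escr)+1$.

If $b>0$, there is a non-zero $q\in\Sym^2H^0(\Escr)$ mapping to zero. For every positive definite tensor $G$ the line $G+\RR q$ contains a singular positive semidefinite tensor. Thus $\py(\Escr)\le\rho(\Escr)$, and Proposition \ref{prop-low} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem A]
The bundle $\bigoplus_i\Oscr(d_i)$ is regular, of rank $r$ and with first Chern class $\sum_id_i$. Apply Theorem B(2).
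\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cast}]
We have $\rho(\Iscr_Z(d))=d+1-s_Z(d)$. Apply Theorem B(1) and the multiplication map $\Sym^2(\Iscr_Z(d))\to\Oscr(2d)$. For the last assertion, note that a sum of squares vanishes at a real point only if each summand does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-var}]
Let $U\subset H^0(D)$ have dimension three, and put $W=H^0(L\otimes D^{-1})$ and $V=H^0(L)$. The map $\Sym^2V\to H^0(L^{\otimes2})$ factors through $S$. Condition (N1) holds because $Y_\CC$ is integral, and (N2) holds because $Y(\RR)$ is Zariski dense. So Theorem C applies.
\end{proof}

\appendix
\section{Some small cases}
The table lists values given by Theorem B, with $\Tscr$ the tangent bundle of $\PP^2$. The last column points to earlier results which give the same value.
\[
\begin{array}{|l|c|c|c|l|}
\hline
\Escr&h^0(\Escr)&h^0(\Escr(-1))&\py(\Escr)&\\
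\hline
\Oscr(1)&3&1&3&\text{quadratic forms}\\
\Oscr(1)^2&6&2&4&\text{\cite{BPSV}}\\
\Oscr(2)&6&3&3&\text{\cite{H}}\\
\Tscr&8&3&5&\text{\cite{CPSV}}\\
\Oscr(3)&10&6&4&\text{\cite{S}}\\
\Oscr(1)^4&12&4&8&\text{\cite{BDZ}}\\
\hline
\Oscr(2)^2&12&6&6&\\
\Tscr(1)&15&8&7&\\
\Oscr(3)\oplus\Oscr(2)&16&9&7&\\
\Oscr(2)^3&18&9&9&\\
\Oscr(3)^2&20&12&8&\\
\hline
\end{array}
\]

\end{document}
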